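\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem*{aLI}{Assumption (LI)}
\newtheorem*{aST}{Assumption (ST)}
\newtheorem*{aIA}{Assumption (IA)}
\newtheorem*{aLT}{Assumption (LT)}
\newtheorem*{aS}{Assumption (S)}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\prob{\mathbb P}
\def\esp{\mathbb E}
\def\Gcal{\mathcal G}
\def\Hcal{\mathcal H}
\def\Dcal{\mathcal D}
\def\Ical{\mathcal I}
\def\Mcal{\mathcal M}
\def\Xcal{\mathcal X}
\def\dd{\mathsf d}
\def\BB{\mathsf B}
\def\eps{\epsilon}
\def\0{{\bf 0}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}

\title{Large Deviations for Discrete Event Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

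\begin{document}

\begin{abstract}
We consider stochastic recursions that are written with $\max$, $\min$, $+$ and $-$, have uniformly Lipschitz iterates, and are driven by i.i.d.\ data with regular light tails. This class contains the (max,plus)-linear and the min-max-plus systems. We prove a sample path large deviation principle for all of them, with no irreducibility or communication assumption. If the recursion has a unique stationary law, this law also satisfies a large deviation principle. Every homogeneous performance measure then has an exponential decay rate, and we describe the most probable way in which it becomes large. The rate function, which need not be convex, is built from finitely many local costs. In the (max,plus)-linear case this answers a question of Lelarge.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the estimate
\[
\prob(W\in rA)=\exp\Big(-r\inf_{x\in A}V(x)+o(r)\Big),\qquad r\to\infty,
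\]
where $W$ is the whole stationary state vector of a discrete event system, together with the corresponding estimate for trajectories. Both are classical for the single server queue. In a network, the statistics of the motion change each time a maximum or a minimum switches its argument. Moreover, when a feedback loop contains a synchronization, the throughput depends on the whole law of the holding times. The state is then not a function of the rescaled cumulative input, so the contraction principle cannot be applied to that input.

Lelarge \cite{lel08} found the decay rate of one functional of $W$, the maximal dater, for (max,plus)-linear networks with fixed structure. He treated monotone-separable networks in \cite{lel07}. His method rests on the subadditivity of the largest coordinate and does not reach joint tails or trajectories. At the end of \cite{lel08} he asks for a large deviation principle (LDP) for $S_n/n$, where $S_n$ is the time needed to clear a batch of customers, and for the most probable way in which a large delay occurs. For the state vector, Toomey \cite{too} proved a weak LDP for products of random topical operators with bounded projective radius, so that all coordinates stay within bounded distance of each other. Merlet \cite{mer} proved limit theorems under the memory loss property. Both conditions already fail for two queues in tandem.

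For queue length processes, the general sample path result is that of Dupuis and Ellis \cite{de}, completed by Ignatiouk-Robert \cite{ign}. It concerns Markov processes on a lattice that satisfy a communication condition. Networks governed by a Lipschitz Skorokhod map are treated in \cite{di,ad}. Puhalskii \cite{puh19,puh25} proved the stationary LDP for generalized Jackson networks, which lie outside the class studied here. We know of no general LDP for non-exponential systems that combine synchronization, competition and feedback.

We prove such a result for piecewise linear recursions with uniformly Lipschitz iterates. The only other structural condition is a finiteness property, which is automatic for recursions written with $\max$, $\min$, $+$ and $-$. Theorem \ref{the:main} gives the LDP for the state and the trajectory. Theorem \ref{the:stat} gives the LDP for the stationary law as soon as this law exists and is unique; no Lyapunov function or fluid stability is assumed. Theorem \ref{the:rate} identifies the rate function.

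The main step is a deterministic decomposition of trajectories (Lemma \ref{lem:dec}). Apart from a small waste, any input sequence splits into a bounded number of single steps and of stretches that act locally as translations. These stretches can be repeated at any larger scale, and the Lipschitz property keeps the errors additive. Defining local costs by repetition is an idea of \cite{de}. Repetition guided by a finite semigroup was used by Colcombet and Daviaud \cite{cd} to compare distance automata. The deterministic ancestor of our results is Kohlberg's theorem \cite{koh}, by which a piecewise affine nonexpansive map has a cycle time. Laws of large numbers for random min-max functions are studied in \cite{bm}.

Section \ref{sec:res} describes the systems and states the results. Section \ref{sec:app} applies them to (max,plus)-linear networks and to multi-server systems, and shows that two of the assumptions cannot be dropped. Sections \ref{sec:p1} and \ref{sec:p2} contain the proofs, and the conclusion lists some open questions.

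\section{Large deviations for discrete event systems}\label{sec:res}

\subsection{Piecewise linear systems}

A finite set of linear forms cuts a vector space into \emph{faces}, the non-empty sets on which each form has a prescribed sign ($-$, $0$ or $+$). A face is a convex cone and is open in its linear span.

We call a map \emph{piecewise linear} if it is continuous and each of its coordinates agrees at every point with one of finitely many linear forms, its \emph{pieces}. Take a set of forms that contains all differences of pieces. On each of its faces, two pieces agree everywhere or nowhere, so by connectedness each coordinate is given there by a single piece. Hence a piecewise linear map is Lipschitz and homogeneous, and only finitely many such maps have a given set of pieces. Throughout, homogeneous means positively homogeneous of degree one.

We are given a finite set of \emph{types} and, for each type $a$, a piecewise linear map $f_a:\R^d\times\R^p\to\R^d$. We study the recursion
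\begin{equation}\label{eq:rec}
X_n=f_{a_n}(X_{n-1},\xi_n),\qquad X_0=0 .
\end{equation}
The type $a_n$ carries discrete data such as routing decisions. The \emph{mark} $\xi_n\in\R^p$ carries service and inter-arrival times. Constant delays are obtained from a coordinate of the mark equal to $1$.

A pair $\omega=(a,\xi)$ is a \emph{letter}. A word $w=\omega_1\cdots\omega_n$ has \emph{length} $|w|=n$ and \emph{size} $\|w\|=\sum_i(1+|\xi_i|)$. We write $F_w(x)$ for the state reached from $x$ after reading $w$. The \emph{skeleton} $G_w$ is the map obtained in the same way when all marks are replaced by $0$. For the empty word both maps are the identity.

\begin{aLI}[Lipschitz iterates]
There is $K<\infty$ such that $|F_w(x)-F_w(y)|\le K|x-y|$ for all words $w$ and all $x,y$.
\end{aLI}

\begin{aST}[structure]
The set $\Gcal$ of all skeletons $G_w$ is finite.
\end{aST}

Assumption (LI) holds if the maps $f_a(\cdot,\xi)$ are nonexpansive in a common norm. Assumption (ST) follows from (LI) when the pieces have integer coefficients in $x$, in particular when $f_a$ is written with $\max$, $\min$, $+$ and $-$. Indeed, the pieces that $G_w$ uses on open sets then have bounded integer coefficients, and by continuity no other piece is needed.

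\begin{example}\label{ex:mmp}
Put $x^{(0)}=0$. In a \emph{min-max-plus system} \cite{bcoq,gun}, each coordinate of $f_a$ is obtained by maxima and minima from terms $x^{(j)}+h(\xi)$, with $0\le j\le d$ and $h$ piecewise linear. These maps are nonexpansive in the supremum norm, so (LI) and (ST) hold.
\end{example}

\begin{example}\label{ex:mp}
A special case is $X_n=A_n\otimes X_{n-1}$, where $(A\otimes x)^{(i)}=\max_j(A^{(i,j)}+x^{(j)})$ and $A_n$ has entries in $\R\cup\{-\infty\}$, with a finite entry in every row. The type records which entries are finite. The matrices may be reducible and their structure may be random.
\end{example}

\begin{example}\label{ex:slot}
Consider a slotted fluid network with buffer contents $x$. In one slot, the vector of amounts served is $m=\min(x^+,\sigma^+)$. It is routed by a substochastic matrix $P_a$, and new work $\alpha^+$ arrives, so that
\[
f_a(x,\sigma,\alpha)=x^+-m+P_a^{\top}m+\alpha^+ .
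\]
The $i$-th coordinates of $m$ and of $x^+-m$ are non-decreasing functions of $x^{(i)}$, so the map is nonexpansive in the $\ell^1$ norm. The skeletons are the identity and $x\mapsto x^+$.
\end{example}

\subsection{Large deviations of the trajectories and of the stationary solution}

We use the terminology of \cite{dz}. In particular, a rate function is good if its level sets are compact.

\begin{aIA}[independence]
The letters $\omega_n=(a_n,\xi_n)$ are i.i.d., and every type has positive probability.
\end{aIA}

\begin{aLT}[regular light tails]
For each type $a$, the law of $\xi_1/r$ given $a_1=a$ satisfies, as $r\to\infty$, an LDP with speed $r$ and a good rate function $J_a$.
\end{aLT}

By scaling, $J_a$ is homogeneous. It therefore vanishes only at $0$, and $|\xi_1|$ has a finite exponential moment. Assumption (LT) holds whenever $|\xi_1|$ has all exponential moments. It also holds if, given the type, the coordinates of $\xi_1$ are independent and non-negative and each $r^{-1}\log\prob(\xi_1^{(i)}>r)$ has a limit in $[-\infty,0)$. This covers exponential, gamma and phase-type laws. The same coordinate may be used at several stations.

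Assumptions (LI), (ST), (IA) and (LT) are in force from now on.

The skeletons may permute large coordinates at every step, so we look at the trajectory through an \emph{observable}. This is a Lipschitz homogeneous map $\psi:\R^d\to\R^{d'}$ such that $\psi(f_a(x,0))\ge\psi(x)$ coordinatewise, for all $a$ and $x$. The identity is an observable in Example \ref{ex:slot}, and in Example \ref{ex:mp} when the diagonal entries are finite. The map $-\max_ix^{(i)}$ is always one in Example \ref{ex:mp}. Set
\[
\Psi_n(t)=\frac{\psi(X_{\lfloor nt\rfloor})}{n},\qquad
Y_n=\Big(\frac{X_n}{n},\Psi_n\Big)\in E:=\R^d\times L^1([0,1],\R^{d'}),
\]
and give $E$ the sum of the two norms.

\begin{theorem}\label{the:main}
The sequence $X_n/n$ satisfies an LDP in $\R^d$ with speed $n$ and a good rate function $I$. More generally, for every observable, $Y_n$ satisfies an LDP in $E$ with speed $n$ and a good rate function $\Ical$.
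\end{theorem}

For the stationary regime we need one more assumption.

\begin{aS}[stability]
The Markov chain \eqref{eq:rec} has exactly one invariant probability measure $\pi$.
\end{aS}

Let $W_n$ be the solution of the recursion driven by the same letters, started from an independent $W_0$ of law $\pi$.

\begin{theorem}\label{the:stat}
Under {\rm (S)}, $W_0/r$ satisfies, as $r\to\infty$, an LDP with speed $r$ and the good homogeneous rate function
\[
V(x)=\inf_{T>0}T\,I(x/T).
\]
There is $\kappa>0$ such that $V(x)=T\,I(x/T)$ whenever $V(x)<\kappa T$.
\end{theorem}

\begin{corollary}\label{cor}
Assume {\rm (S)} and let $g:\R^d\to\R$ be Lipschitz and homogeneous. Then
\[
\lim_{r\to\infty}\frac1r\log\prob(g(W_0)>r)=-\theta_g,\qquad
\theta_g:=\inf\{V(x):g(x)\ge1\}\in(0,\infty].
\]
Suppose moreover that $b>0$ and $b\theta_g<\kappa$. Let $\Mcal$ be the compact set of minimizers of $\Ical(x,\phi)$ subject to $g(x)\ge b$. Conditionally on $g(W_n)>bn$, the distance in $E$ from $(W_n/n,\psi(W_{\lfloor n\cdot\rfloor})/n)$ to $\Mcal$ tends to $0$ in probability.
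\end{corollary}

\subsection{More detailed results}

We now describe $\Ical$. Let $\Dcal$ be the set of all differences of pieces of the maps $f_a$. Consider the functions $x\mapsto h(G(x),0)$ and the coordinates of $x\mapsto G(x)-x$, for $G\in\Gcal$ and $h\in\Dcal$. By (ST) there are finitely many of them. Fix a finite set $\Hcal$ of linear forms on $\R^d$ such that
\begin{equation}\label{eq:H}
\text{on every face of $\Hcal$, each of these functions equals a member of $\Hcal$.}
\end{equation}
Their pieces, together with the differences of these pieces, form such a set. From now on $\Phi$ denotes a face of $\Hcal$. For a min-max-plus system one can take the forms $x^{(i)}-x^{(j)}$, $0\le i,j\le d$. A face is then a ranking, with ties, of $0,x^{(1)},\dots,x^{(d)}$.

A word $u$ is a \emph{$\Phi$-loop} if $G_u(y)=y$ for all $y\in\Phi$. By Lemma \ref{lem:disp} below, its displacement
\[
D_\Phi(u)=\lim_{\lambda\to\infty}\big(F_u(\lambda y)-\lambda y\big)
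\]
exists and does not depend on $y\in\Phi$. Put $\Delta_\Phi(u)=(|u|,D_\Phi(u))$ and $|(t,v)|=|t|+|v|$. Let $\mu$ be the measure on words whose restriction to words of length $n$ is the law of $\omega_1\cdots\omega_n$, for each $n\ge0$. The \emph{local cost} of $z\in\R_+\times\R^d$ is
\begin{equation}\label{eq:L}
L_\Phi(z)=-\lim_{\eps\downarrow0}\limsup_{r\to\infty}\frac1r\log
\mu\big\{\Phi\text{-loops }u:\ |\Delta_\Phi(u)-rz|\le\eps r\big\}.
\end{equation}

A \emph{move} from a point $y$ to a point $y'$ is of one of two kinds.
\begin{itemize}
\item A \emph{slide}: $y$ and $y'$ lie in the same face $\Phi$, the duration is some $t\ge0$, and the cost is $L_\Phi(t,y'-y)$.
\item A \emph{jump}: $y'=f_a(y,\zeta)$ for some letter $(a,\zeta)$, the duration is $0$, and the cost is $J_a(\zeta)$. Jumps with $\zeta=0$ are free.
\end{itemize}
A \emph{scenario} is a finite sequence of moves $y_i\to y_i'$, $1\le i\le k$. Its cost and its duration $T$ are the sums of those of its moves. Its path $\chi$ runs through the slides one after the other, each at constant speed, and is $0$ outside $[0,T)$. Elements of $L^1([0,1])$ are also extended by $0$. The \emph{defect} of the scenario with respect to $(x,\phi)\in E$ is
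\begin{equation}\label{eq:def}
|y_1|+\sum_{i=2}^k|y_i-y_{i-1}'|+|x-y_k'|+|T-1|+\int_\R|\psi(\chi(t))-\phi(t)|\,dt .
\end{equation}

\begin{theorem}\label{the:rate}
Each $L_\Phi$ is non-negative, lower semicontinuous and homogeneous, and it is convex on $\R_+\times\spn\Phi$. The rate function of Theorem \ref{the:main} is
\begin{equation}\label{eq:I}
\Ical(e)=\lim_{\delta\downarrow0}\ \inf\{\text{cost of a scenario with defect $<\delta$ with respect to $e$}\}.
\end{equation}
The function $I$ is given by the same formula, with the integral omitted from \eqref{eq:def}.
\end{theorem}

\begin{remark}
A closed form cannot be expected at this level of generality. In Example \ref{ex:mp}, the zeros of $I$ determine the Lyapunov exponent, which is hard even to approximate \cite{bgt}.
\end{remark}

\section{Queueing Applications}\label{sec:app}

\subsection{(Max,plus)-linear networks}

Consider the setting of \cite{lel08}. Customers arrive at times $T_n$, with $\tau_n=T_{n+1}-T_n$, and the daters satisfy
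\[
\Xcal_n=A_n\otimes\Xcal_{n-1}\oplus B_n\otimes T_n ,
\]
where $\oplus$ is the maximum. The sequences $\{(A_n,B_n)\}$ and $\{\tau_n\}$ are i.i.d.\ and independent of each other. The matrices have a fixed structure, their finite entries are non-negative, the diagonal of $A_n$ is finite, and $A_n\otimes\0=B_n\oplus\0$. By the last identity, the variable $S_n$ of \cite[Section 4.1]{lel08} is the largest coordinate of $A_n\otimes\dots\otimes A_0\otimes\0$. Let $\gamma=\lim S_n/n$.

\begin{proposition}\label{prop:mp}
Suppose that, for each type, the finite entries of $A_n$ are piecewise linear functions of the mark, for i.i.d.\ letters satisfying {\rm (LT)}. Then $S_n/n$ satisfies an LDP with a good rate function, jointly with the trajectory of all the daters of the saturated network.

If moreover $\gamma<\esp[\tau_0]$ and $\tau_0$ satisfies {\rm (LT)}, then Theorem \ref{the:stat} and Corollary \ref{cor} apply to the stationary vector of delays $(\Xcal_n-T_n)^+$, with $\psi$ the identity.
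\end{proposition}

\begin{proof}
The first part follows from Theorem \ref{the:main} for Example \ref{ex:mp} and the contraction principle.

For the second part, add $\tau_{n-1}$ to the $n$-th mark. Since $A_n\otimes\0=B_n\oplus\0$, the delays satisfy the min-max-plus recursion $W_n=A_n\otimes(W_{n-1}-\tau_{n-1})^+$. A finite stationary solution exists because $\gamma<\esp[\tau_0]$, see \cite[Section 2]{lel08}. The solution started from $x$ is the maximum of a non-negative vector that does not depend on $x$ and of $A_n\otimes\dots\otimes A_1\otimes x-(T_n-T_0)$. The latter tends to $-\infty$ almost surely. So any two solutions eventually coincide, and (S) holds.
\end{proof}

For $g(x)=\max_ix^{(i)}$, the number $\theta_g$ is the decay rate $\theta^*$ of \cite{lel08}, and $\Mcal$ describes the most probable ways to a large maximal dater. Other choices of $g$ cover differences of delays, such as resequencing delays, and simultaneous delays at several stations.

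The rate function of $S_n/n$ need not be convex. For two parallel queues with independent bounded service times, it is the minimum of two Cram\'er transforms on $(\gamma,\infty)$, and their graphs may cross. It is therefore not in general the Legendre transform of the moment generating function studied in \cite{lel08}.

\begin{remark}
Let $M_n$ be i.i.d.\ non-negative $d\times d$ matrices with no zero row, and suppose that the logarithms of their non-zero entries have all exponential moments. Then the vector $n^{-1}\log(M_n\cdots M_1{\bf 1})$, with the ordinary product, satisfies an LDP without any irreducibility assumption.

To see this, discard the first $(n \bmod m)$ matrices and multiply the others in groups of $m$. Replace the product of the groups by the (max,plus) product of their logarithms, to which Theorem \ref{the:main} applies. The error is at most $(n/m)\log d$, plus a term whose exponential moments are all bounded in $n$. As $m\to\infty$ these are exponentially good approximations. The claim follows from \cite[Theorem 4.2.16]{dz} and exponential tightness.
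\end{remark}

\subsection{The impact of the assumptions}

In \cite{lel08} only one finite exponential moment is assumed. This is not enough for an LDP.

\begin{proposition}
There is a system of two queues in tandem, whose service times have a finite exponential moment, for which $S_n/n$ satisfies no LDP.
\end{proposition}

\begin{proof}
Give each customer the same service time at both queues, so that $S_n=\sum_{i=0}^n\sigma_i+\max_{i\le n}\sigma_i$. Let $\prob(\sigma_0=k!)$ be proportional to $e^{-k!}$ for $k\ge1$. Then $\Lambda=\log\esp[e^{3\sigma_0/4}]$ is finite. Fix $x>3+2\Lambda$.

Along $n=\lfloor k!/x\rfloor$ we have $\prob(S_n\ge2xn)\ge\prob(\sigma_0=k!)=e^{-xn+o(n)}$. An LDP would then give $\prob(S_n>(2x-1)n)\ge e^{-xn+o(n)}$ along all $n$.

Along $n=\lfloor k!\sqrt k\rfloor$, however, $\max_{i\le n}\sigma_i>n$ requires a value at least $(k+1)!$, which has superexponentially small probability. Moreover
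\[
\prob\Big(\sum_{i=0}^n\sigma_i>(2x-2)n\Big)\le\exp\Big((n+1)\Lambda-\frac32(x-1)n\Big).
\]
Since $\frac32(x-1)-\Lambda>x$, this is a contradiction.
\end{proof}

Nonexpansiveness alone does not even imply that $X_n/n$ converges in the deterministic case \cite{gk}. The next example shows that adding piecewise linearity is still not enough. A slope equal to $1/2$ can destroy the LDP.

\begin{proposition}
There is a piecewise linear system satisfying {\rm (LI)}, {\rm (IA)} and {\rm (LT)} for which $X_n/n$ satisfies no LDP.
\end{proposition}

\begin{proof}
The state is $(t,u,k,y_+,z_+,y_-,z_-)$, the mark is $\xi=1$, and there are three equally likely types $\mathsf r,\mathsf h,\mathsf b$. Every letter first adds $\xi$ to $t$. Then:
\begin{itemize}
\item $\mathsf r$ sets $u,y_\pm,z_\pm$ equal to $t$, and sets $k=0$;
\item $\mathsf h$ halves $y_\pm$ and adds $\xi$ to $k$;
\item $\mathsf b$ adds $(k-y_+)^+$ to $z_+$, subtracts $(y_--k)^+$ from $z_-$, and then sets $y_\pm=z_\pm$ and $k=0$.
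\end{itemize}
In the supremum norm, $\mathsf r$ and $\mathsf h$ are nonexpansive and $\mathsf b$ is $3$-Lipschitz. After any letter $\mathsf r$ or $\mathsf b$ we have $y_\pm=z_\pm$ and $k=0$. From such a state, a block $\mathsf h^j\mathsf b$ replaces $z_\pm$ by the maximum, respectively the minimum, of $z_\pm$ and $(1-2^{-j})z_\pm+c$, where $c$ is the sum of the first $j$ marks. This is nonexpansive, so (LI) holds with $K=3$.

Let $O$ be the open set on which $|u-\frac12|$, $|z_\pm-\frac12|$ and $|k|$ are less than $0.01$. Let $O'\subset O$ be the closed set on which $u=z_\pm=\frac12$ and $|k|\le0.005$.

Take $n=2q2^q$ with $q$ large. Use $n/2$ letters $\mathsf r$, then as many blocks $\mathsf h^q\mathsf b$ as fit, then letters $\mathsf h$. The blocks leave $z_\pm=q2^q$ unchanged. Hence $\prob(X_n/n\in O')\ge3^{-n}$.

Now take $n=3q2^q$ and suppose that $X_n/n\in O$. The last $\mathsf r$ occurs at time $u$. It is followed by blocks $\mathsf h^j\mathsf b$ of total length at least $0.48n$, and then by $k$ letters $\mathsf h$. Along these blocks $z_+$ increases and $z_-$ decreases from the common value $u$, so both stay in $[1.4\,q2^q,1.6\,q2^q]$. A block with $j\le q$ lowers $z_-$ by at least $0.4q\ge0.2(j+1)$. A block with $j>q$ raises $z_+$ by at least $j-0.8q\ge0.2(j+1)$. At the end $z_+-z_-\ge0.096n$, which is impossible in $O$. So $\prob(X_n/n\in O)=0$ for these $n$. No rate function is compatible with both subsequences.
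\end{proof}

\subsection{A case study: multi-server systems}

We describe two systems with $s$ servers that are not (max,plus)-linear. The state $x$ is the workload vector seen by an arriving job. In both cases the update ends by subtracting the next inter-arrival time $\tau$ from each workload and taking positive parts.

In the \emph{multiserver-job queue} \cite{boam}, a job of type $a$ needs $a$ servers simultaneously for a time $\sigma$, and jobs start in their order of arrival. The vector is sorted increasingly, its first $a$ coordinates are replaced by $x^{(a)}+\sigma$, and it is sorted again. The waiting time of the job is $x^{(a)}$. When all jobs have type $1$, this is the $GI/GI/s$ queue.

In the \emph{replication model}, the type is a set $a$ of at least $k$ servers. A copy of the job, with service time $\sigma^{(i)}$, joins the FIFO queue of each server $i\in a$. When $k$ copies are finished, the others are cancelled. The response time $c$ is the $k$-th smallest of the numbers $x^{(i)}+\sigma^{(i)}$, $i\in a$. The workload of server $i\in a$ becomes $\max(x^{(i)},\min(x^{(i)}+\sigma^{(i)},c))$.

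\begin{proposition}
In either model, assume {\rm (IA)} and {\rm (LT)}, let $\tau$ be unbounded and independent of the other data, and suppose that the workload vector has a stationary law. Then this law is unique and satisfies the LDP of Theorem \ref{the:stat}. The waiting time of each type in the first model, and the response time in the second, have a decay rate given by Corollary \ref{cor}.
\end{proposition}

\begin{proof}
Order statistics can be written with maxima and minima, so both models are min-max-plus systems. The empty state is reached from every state in one step with positive probability. Every invariant law therefore charges it. Distinct ergodic invariant laws are mutually singular, so (S) holds. In the second model we record $c$ in an additional coordinate. It does not influence the other coordinates, so (S) is preserved.
\end{proof}

The existence of a stationary law is governed by the saturation rule \cite{bf95}; see \cite[Theorem 5.1]{boam} for the first model. The decay rate of the largest workload follows from \cite{lel07}, and that of the $GI/GI/s$ waiting time is in \cite{ss}.

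\section{Proof of Theorems \ref{the:main} and \ref{the:rate}}\label{sec:p1}

We take \eqref{eq:I} as the definition of $\Ical$. It is lower semicontinuous, because the defect of a scenario is a $1$-Lipschitz function of $e$. We prove the LDP for $Y_n$ with this rate function. The statements on $X_n/n$ are the case $\psi=0$.

The symbol $C$ denotes constants that depend only on the maps $f_a$, on $\Hcal$, on $\psi$ and on the law of the letters. We use three elementary estimates:
\begin{align}
|F_w(x)-G_w(x)|&\le C\|w\|,\label{eq:skel}\\
|F_{u_1\cdots u_l}(z_0)-z_l|&\le K\sum_{i=1}^l|F_{u_i}(z_{i-1})-z_i|,\label{eq:pseudo}\\
\psi(F_w(x))&\ge\psi(x)-C\|w\|\quad\text{coordinatewise}.\label{eq:mono}
\end{align}
For \eqref{eq:skel}, set the marks to zero one at a time and use (LI). Estimate \eqref{eq:pseudo} holds for arbitrary words $u_i$ and points $z_i$, by (LI) and a telescoping sum. For \eqref{eq:mono}, sum the inequalities $\psi(f_a(x,\xi))\ge\psi(f_a(x,0))-C|\xi|\ge\psi(x)-C|\xi|$.

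For $B\ge1$, let $\Omega_{n,B}$ be the event $\|\omega_1\cdots\omega_n\|\le Bn$. By Chernoff's inequality,
\begin{equation}\label{eq:tight}
\lim_{B\to\infty}\limsup_{n\to\infty}\frac1n\log\prob(\Omega_{n,B}^c)=-\infty .
\end{equation}
On $\Omega_{n,B}$, estimates \eqref{eq:skel} and \eqref{eq:mono} show that $|X_n|/n$, the supremum of $|\Psi_n|$ and the total variation of $\Psi_n$ are at most $CB$. By Helly's theorem $Y_n$ then lies in a fixed compact subset of $E$. So $\{Y_n\}$ is exponentially tight.

\subsection{Motion along a face}

The \emph{depth} of a point $y$ is the minimum of $|\ell(y)|$ over the forms $\ell\in\Hcal$ that do not vanish at $y$. It is infinite if there is no such form.

\begin{lemma}\label{lem:disp}
There is a constant $R$ with the following property. For every face $\Phi$ and every word $u$, the vector $F_u(y)-G_u(y)$ takes the same value $D_\Phi(u)$ at all points $y\in\Phi$ of depth at least $R\|u\|$. Moreover $|D_\Phi(u)|\le C\|u\|$.
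\end{lemma}

\begin{proof}
The last bound is \eqref{eq:skel}. With the same $C$, choose $R$ such that $|h(D,\xi)|<R$ whenever $h\in\Dcal$, $|D|\le C$ and $|\xi|\le1$.

We argue by induction on $|u|$, the empty word being trivial. Write $u=u'\omega$ with $\omega=(a,\xi)$. Put $P(y)=(G_{u'}(y),0)$ and $Q=(D_\Phi(u'),\xi)$. For $y\in\Phi$ of depth at least $R\|u\|$, the induction hypothesis gives
\[
F_u(y)=f_a(P(y)+Q),\qquad G_u(y)=f_a(P(y)).
\]
Let $h\in\Dcal$. By \eqref{eq:H}, either $h\circ P$ vanishes on $\Phi$, or it has a constant sign on $\Phi$ and $|h(P(y))|\ge R\|u\|>|h(Q)|$. In both cases the sign of $h(P(y)+sQ)$ depends neither on $y$ nor on $s\in(0,1]$. So all these points lie in one face of $\Dcal$. On the closure of that face, $f_a$ equals a linear map $M$. Therefore $F_u(y)-G_u(y)=MQ$, which does not depend on $y$.
\end{proof}

The words counted in \eqref{eq:L} have at most $2\eps r+1$ different lengths, so $L_\Phi\ge0$. The empty word shows that $L_\Phi(0)=0$. Homogeneity and lower semicontinuity are immediate from \eqref{eq:L}.

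\begin{lemma}\label{lem:rep}
Let $v\in\spn\Phi$, $c=L_\Phi(t,v)<\infty$ and $\eps>0$. There are $r>0$ and a set $U$ of $\Phi$-loops, of a common length and of bounded size, such that
\[
\mu(U)\ge e^{-r(c+\eps)},\qquad|\Delta_\Phi(u)-r(t,v)|\le\eps r\quad\text{for all }u\in U .
\]
Moreover, let $y$ and $y+v$ belong to $\Phi$, and put $z_j=ny+jrv$. For all large $n$,
\[
|F_u(z_{j-1})-z_j|\le\eps r\qquad\text{for all }u\in U,\ 1\le j\le\lfloor n/r\rfloor .
\]
\end{lemma}

\begin{proof}
For some arbitrarily large $r$, the set in \eqref{eq:L} has measure at least $e^{-r(c+\eps/2)}$. Keep the length that carries the most mass, and then bound the size so as to keep half of that mass. For $r$ large this gives $U$.

The depth is bounded below on the compact segment $[y,y+v]\subset\Phi$. Hence for large $n$ all the points $z_j$ have depth at least $R\sup_{u\in U}\|u\|$. Lemma \ref{lem:disp} then gives $F_u(z_{j-1})=z_{j-1}+D_\Phi(u)$.
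\end{proof}

We can now prove convexity. Take $(t_i,v_i)\in\R_+\times\spn\Phi$ with finite costs $c_i$, for $i=1,2$, and let $r_i,U_i$ be given by Lemma \ref{lem:rep}. Concatenate $\lfloor n/r_1\rfloor$ words of $U_1$ and $\lfloor n/r_2\rfloor$ words of $U_2$. The resulting words $u$ are $\Phi$-loops of size at most $Bn$, for some $B$ independent of $n$. They form a set of measure at least $e^{-n(c_1+c_2+2\eps)}$.

Choose $y\in\Phi$ of depth at least $RB$ such that $y+v_1$ and $y+v_1+v_2$ lie in $\Phi$. Then $D_\Phi(u)=F_u(ny)-ny$. By Lemma \ref{lem:rep} and \eqref{eq:pseudo}, $\Delta_\Phi(u)$ is within $C\eps n$ of $n(t_1+t_2,v_1+v_2)$ for large $n$. Letting $\eps\to0$ gives $L_\Phi(t_1+t_2,v_1+v_2)\le c_1+c_2$. Together with homogeneity, this is convexity.

\subsection{Lower bound}

\begin{lemma}\label{lem:lower}
For every $e\in E$ and every neighborhood $O$ of $e$,
\[
\liminf_{n\to\infty}\frac1n\log\prob(Y_n\in O)\ge-\Ical(e).
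\]
\end{lemma}

\begin{proof}
Let $e=(x,\phi)$ with $\Ical(e)<\infty$, and let $\beta>0$. Take a scenario with defect less than $\delta$ and cost at most $\Ical(e)+\delta$. Multiply all its points, durations and marks by $(1-\delta)/T$. The cost is multiplied by the same factor, which tends to $1$ as $\delta\to0$. Translations and dilations act continuously on $L^1(\R)$. So for a small enough $\delta<\beta$, the new scenario has duration $1-\delta$ and cost at most $\Ical(e)+\beta$, and satisfies
\begin{equation}\label{eq:beta}
|y_1|+\sum_{i=2}^k|y_i-y'_{i-1}|+|x-y'_k|+\int_\R|\psi(\chi(t-\delta))-\phi(t)|\,dt\le\beta .
\end{equation}
Fix this scenario, denote its durations by $t_i$, and let $\eps<\delta/(2k)$. We require the first $n$ letters to form a word $w_0w_1\cdots w_k$ of the following kind.
\begin{itemize}
\item If move $i$ is a jump with letter $(a,\zeta)$, then $w_i$ is one letter $(a,\xi)$ with $|\xi/n-\zeta|<\eps$.
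\item If move $i$ is a slide, then $w_i$ consists of $\lfloor n/r\rfloor$ words of $U$, where $r$ and $U$ are given by Lemma \ref{lem:rep} for this slide.
\item The prefix $w_0$ takes up the remaining length, and $\|w_0\|\le C\delta n$.
\end{itemize}
All the lengths are deterministic, and $|w_i|$ is within $\eps n+O(1)$ of $nt_i$ for $i\ge1$. Hence $0\le|w_0|\le2\delta n$ for large $n$. By Markov's inequality, the condition on $w_0$ has probability at least $1/2$ for a suitable $C$. By independence, (LT) and Lemma \ref{lem:rep}, for large $n$ the whole event has probability at least
\[
\tfrac12\exp\big(-n(\Ical(e)+\beta+k\eps)\big)\ge\tfrac12\exp\big(-n(\Ical(e)+2\beta)\big).
\]

On this event, apply \eqref{eq:pseudo} with the following reference points: $0$ at the start, $ny_i$ before $w_i$, $ny_i'$ after $w_i$, and the points $z_j$ of Lemma \ref{lem:rep} between the loops of a slide. We use empty words to pass between two reference points attached to the same time. The errors add up to at most $C\beta n$ for large $n$. So at each of these times the state is within $C\beta n$ of its reference point. In particular $|X_n/n-x|\le C\beta$.

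The loops have bounded size. Inside a loop, \eqref{eq:mono} places each coordinate of $\psi(X_j)$ between its values at the two ends, up to $O(1)$. Hence, on the time interval of a slide, $\Psi_n$ is within $C\beta$ of the image under $\psi$ of the uniform motion from $y_i$ to $y_i'$. On the interval of $w_0$ we have $|\Psi_n|\le C\beta$. The ends of all these intervals are within $k\eps+o(1)$ of the corresponding times for $\chi(\cdot-\delta)$. The scenario is fixed, so for $\eps$ small and $n$ large this time change contributes at most $\beta$ in $L^1$. With \eqref{eq:beta} we get $\|Y_n-e\|\le C\beta$. Since $\beta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Decomposition of a trajectory}

The next lemma is deterministic. What matters is that the number of factors does not depend on the word.

\begin{lemma}\label{lem:dec}
For every $\eps>0$ there is an integer $k$ with the following property. Let $w$ be a word and $N\ge\|w\|$. Then $w$ is a concatenation of at most $k$ factors, each labelled as a single letter, as waste, or as a $\Phi$-loop for some face $\Phi$, in such a way that:
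\begin{enumerate}
\item the waste factors have total size at most $\eps N$;
\item each factor $u$ labelled as a $\Phi$-loop is a $\Phi$-loop with $\|u\|\le\eps N$, and there are $y,y'\in\Phi$ with
\begin{equation}\label{eq:near}
|x-y|+|x'-y'|+|D_\Phi(u)-(y'-y)|\le\eps\|u\| .
\end{equation}
Here $x$ and $x'$ are the states just before and just after $u$, when $w$ is read starting from $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use three parameters that depend only on $\eps$ and on the system. They are a large integer $M$, then a large integer $q$, and finally a small $\alpha\in(0,1/2)$.

Let $s_j$ be the size of the first $j$ letters, and let $x_j$ be the state after them. We say that letter $j$ \emph{occupies} the interval $(s_{j-1},s_j]$.

\emph{Step 1: choice of a scale.} Put $H=|\Hcal|+1$. To a point $s$ occupied by letter $j$ we attach $H$ numbers, namely $s_j-s_{j-1}$ and $|\ell(x_j)|$ for $\ell\in\Hcal$. Call $s$ \emph{bad} for the scale $m$ if one of these numbers lies in $(\alpha m,m/\alpha]$.

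For the scales $m=\alpha^{2i}N$, $1\le i\le q$, these intervals are disjoint, so each point is bad for at most $H$ of the scales. We can therefore fix one such $m$ for which the bad points have Lebesgue measure at most $HN/q$. By averaging over $\sigma\in[0,m)$, we find a grid $\sigma+m\Z$ that contains at most $HN/(qm)$ bad points.

\emph{Step 2: good windows.} Call a letter \emph{large} if its size exceeds $m/\alpha$. There are at most $\alpha N/m$ large letters. Tile the line by closed \emph{windows}, each made of $M$ consecutive cells of the grid. A window is \emph{good} if it lies in $(0,\|w\|]$, meets the interval of no large letter, and contains no bad grid point.

Consider a window that meets $(0,\|w\|]$, is not good, and is not contained in the interval of a large letter. It contains a bad grid point, an end of the interval of a large letter, or one of the points $0$ and $\|w\|$. A point belongs to at most two windows, so these windows have total length at most
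\begin{equation}\label{eq:lost}
2Mm\Big(\frac{HN}{qm}+\frac{2\alpha N}{m}+2\Big)\le2MN\Big(\frac Hq+4\alpha\Big).
\end{equation}

Take a good window with grid points $\sigma_0<\dots<\sigma_M$, and let $j_i$ be the letter that occupies $\sigma_i$. This letter is not large and $\sigma_i$ is not bad, so its size is at most $\alpha m$. Hence $\sigma_i\le s_{j_i}\le\sigma_i+\alpha m$. The \emph{block} $w_i$ formed by the letters $j_{i-1}+1,\dots,j_i$ therefore has size between $m/2$ and $2m$. The blocks $w_1,\dots,w_M$ contain no large letter, and they occupy the whole window except for a length at most $\alpha m$. Blocks of different good windows are disjoint.

\emph{Step 3: the factors.} In a good window, let $\Gamma_i=G_{w_1\cdots w_i}\in\Gcal$ for $0\le i\le M$. Start with $i=0$, and let $i'$ be the last index with $\Gamma_{i'}=\Gamma_i$. If $i'>i$, \emph{keep} the factor $w_{i+1}\cdots w_{i'}$. If $i'<M$, discard the block $w_{i'+1}$ and start again from $i=i'+1$. The values of $\Gamma$ at the successive starts are distinct, so at most $|\Gcal|$ blocks are discarded.

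The kept factors will be the loops. The large letters are labelled as single letters, and the maximal runs of remaining letters as waste. There are at most $N/(Mm)$ good windows. By \eqref{eq:lost}, the waste has total size at most
\[
2MN\Big(\frac Hq+4\alpha\Big)+\alpha N+\frac{2|\Gcal|N}{M}.
\]
This is at most $\eps N$ when $M$, $q$ and $\alpha$ are chosen in this order. The number of factors is at most $4N/m+1\le4\alpha^{-2q}+1$.

\emph{Step 4: the kept factors are loops.} Let $u=w_{i+1}\cdots w_{i'}$ be kept, with $x=x_{j_i}$ and $x'=x_{j_{i'}}$. In this step we decrease $\alpha$ when needed, depending only on $M$, $\eps$ and the system. First,
\[
m/2\le\|u\|\le2Mm\le2M\alpha^2N\le\eps N .
\]
Put $z=\Gamma_i(x_{j_0})$. Since $G_u\circ\Gamma_i=\Gamma_{i'}=\Gamma_i$, we have $G_u(z)=z$. By \eqref{eq:skel}, both $x$ and $x'$ are within $CMm$ of $z$.

The points $\sigma_i$ and $\sigma_{i'}$ are not bad, and $|x-x'|\le CMm$. So for small $\alpha$, each $\ell\in\Hcal$ is of one of two kinds. Either $|\ell|\le\alpha m$ at both $x$ and $x'$, or $|\ell|>m/\alpha$ at both, with the same sign. Let $y$ and $y'$ be points nearest to $x$ and $x'$ in the common kernel of the forms of the first kind. Since $\Hcal$ has finitely many subsets,
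\[
|x-y|+|x'-y'|\le C\alpha m .
\]
At $y$ and $y'$, the forms of the second kind keep their sign and have modulus at least $m/(2\alpha)$. Thus $y$ and $y'$ lie in the same face $\Phi$, and their depth is at least $m/(2\alpha)\ge R\|u\|$.

Next, $|G_u(y)-y|\le(K+1)|y-z|\le CMm$. By \eqref{eq:H}, each coordinate of $G_u-\mathrm{id}$ equals a form of $\Hcal$ on $\Phi$. For small $\alpha$, the modulus of this form at $y$ is less than the depth of $y$. So the form vanishes at $y$, and hence on $\Phi$. This shows that $u$ is a $\Phi$-loop.

Finally, Lemma \ref{lem:disp} gives $y+D_\Phi(u)=F_u(y)$, and this point is within $K|x-y|$ of $x'=F_u(x)$. The left side of \eqref{eq:near} is therefore at most $C\alpha m\le\eps\|u\|$.
\end{proof}

\subsection{Upper bound}

The loops of Lemma \ref{lem:dec} move only approximately along their face. The next lemma corrects this.

\begin{lemma}\label{lem:proj}
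For every $\delta>0$ there is $K_\delta\ge1$ with the following property. For every face $\Phi$ and every $z=(t,v)$ with $L_\Phi(z)<\infty$, there is $z'\in\R_+\times\spn\Phi$ such that
\[
|z'-z|+\big(L_\Phi(z')-L_\Phi(z)\big)^+\le\delta\big(|z|+L_\Phi(z)\big)+K_\delta\dist(v,\spn\Phi).
\]
\end{lemma}

\begin{proof}
There are finitely many faces, so we fix $\Phi$. The case $z=0$ is trivial, and by homogeneity we may assume $|z|+L_\Phi(z)=1$.

We claim that there is $\eta\in(0,1)$ such that the left side can be made at most $\delta$ whenever $\dist(v,\spn\Phi)<\eta$. Otherwise a sequence of counterexamples $z_n$ would converge to some $z'\in\R_+\times\spn\Phi$. By lower semicontinuity, this $z'$ would be suitable for $z_n$ when $n$ is large, a contradiction.

If $\dist(v,\spn\Phi)\ge\eta$, take $z'=0$. The left side is then at most $1$, so $K_\delta=1/\eta$ works.
\end{proof}

\begin{lemma}\label{lem:upper}
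Let $c>0$, $B\ge1$ and $\beta>0$. Let $\Omega_n'$ be the event that $\Omega_{n,B}$ occurs and that no scenario of cost at most $c+\beta$ has defect less than $\beta$ with respect to $Y_n$. Then
\[
\limsup_{n\to\infty}\frac1n\log\prob(\Omega_n')\le-c+\beta .
\]
\end{lemma}

\begin{proof}
We choose $\delta$ small and then $\eps<\min(\beta,1)$ small, as specified at the end. Let $k$ be given by Lemma \ref{lem:dec}, and put $\eta=\eps/k$. On $\Omega_{n,B}$ we decompose $\omega_1\cdots\omega_n$ with $N=Bn$.

\emph{Step 1: the cost of the factors.} The \emph{datum} of a single letter $(a,\xi)$ is $\xi/n$, and that of a $\Phi$-loop $u$ is $\Delta_\Phi(u)/n$. All data have norm at most $CB$. Let $J$ stand for one of the functions $J_a$ or $L_\Phi$. By (LT) or \eqref{eq:L}, each point $z$ is the center of a ball of radius at most $\eta$ with the following property. For large $n$, the letters of type $a$, respectively the $\Phi$-loops, whose datum lies in the ball have $\mu$-measure at most
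\[
\exp\big(-n(\min(J(z),c)-\eta)\big).
\]
For each type and each face, cover the compact set of possible data by finitely many such balls. We call $J(z)$ the cost of the ball.

A \emph{pattern} specifies the lengths and labels of at most $k$ factors, and a type or face and a ball for each factor that is not waste. The number of patterns is polynomial in $n$. The factors of a given pattern are independent. So if its balls have total cost greater than $c$, the word fits the pattern with probability at most $e^{-n(c-k\eta)}$. Hence, outside an event of probability at most $e^{-n(c-\eps)+o(n)}$, the balls of our decomposition have total cost at most $c$. It remains to construct a scenario in that case.

\emph{Step 2: the scenario.} We replace each factor $u$, which leads from a state $x$ to a state $x'$, by moves. The \emph{error} of the replacement is the sum of three distances: from its starting point to $x/n$, from its end point to $x'/n$, and from its duration to $|u|/n$.

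A waste factor is replaced by the free jumps that have the types of its letters and lead from $x/n$ to $G_u(x/n)$. By \eqref{eq:skel}, the error is at most $C\|u\|/n$.

A single letter of type $a$, whose ball has center $\zeta$, is replaced by the jump from $x/n$ to $f_a(x/n,\zeta)$. The error is at most $C\eta+1/n$.

Consider a $\Phi$-loop whose ball has center $z=(t,v)$, and let $y,y'$ be as in \eqref{eq:near}. Then
\[
\dist(v,\spn\Phi)\le|v-(y'-y)/n|\le\eta+\eps\|u\|/n .
\]
Take $z'=(t',v')$ from Lemma \ref{lem:proj}, and put $\nu=v'-(y'-y)/n\in\spn\Phi$. Fix once and for all a point $o_\Phi$ such that $\Phi$ contains the closed unit ball of $\spn\Phi$ centered at $o_\Phi$. The points
\[
y/n+|\nu|o_\Phi\qquad\text{and}\qquad y'/n+\nu+|\nu|o_\Phi
\]
belong to $\Phi$ and differ by $v'$. We replace $u$ by the slide of duration $t'$ between them. Its cost is $L_\Phi(z')$, and the error is at most $C(|z'-z|+\eta+\eps\|u\|/n)$.

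The sum of $|z|+L_\Phi(z)$ over the loops is at most $CB+c$. The sum of $\eta+\eps\|u\|/n$ is at most $2\eps B$. By Lemma \ref{lem:proj}, for large $n$ the total error is at most
\[
\rho:=C\big(\delta(B+c)+K_\delta\,\eps B\big),
\]
and the cost of the scenario is at most $c+\rho$. We may assume $\rho\le1$.

\emph{Step 3: the defect.} The terms of \eqref{eq:def} other than the integral add up to at most $\rho$. Let $t\in[0,T)$ belong to the slide that replaces a loop starting after letter $j$. This loop has size at most $\eps Bn$, so
\[
|\chi(t)-X_j/n|\le C\rho,\qquad|t-j/n|\le C\rho .
\]
Hence $|\psi(\chi(t))-\Psi_n(t)|$ is at most $C\rho$ plus the variation of $\Psi_n$ on $[t-C\rho,t+C\rho]$. The total variation of $\Psi_n$ is at most $CB$, so the integral over $[0,T)$ is at most $CB\rho$. The integral over $[T,\infty)$ is at most $CB|T-1|\le CB\rho$. The defect is therefore at most $CB\rho$. We choose $\delta$ and then $\eps$ so that $\rho$ and $CB\rho$ are less than $\beta$.
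\end{proof}

We can now finish the proof. Let $e\in E$ and $0<c<\Ical(e)$. For $\beta$ small enough, every scenario with defect less than $2\beta$ with respect to $e$ costs more than $c+\beta$. Then $\{\|Y_n-e\|<\beta\}\cap\Omega_{n,B}\subset\Omega_n'$. Lemma \ref{lem:upper} and \eqref{eq:tight} give
\[
\limsup_{n\to\infty}\frac1n\log\prob(\|Y_n-e\|<\beta)\le-c+\beta .
\]
By a finite covering, the upper bound holds for compact sets. Lemma \ref{lem:lower} is the lower bound. By exponential tightness, the full LDP holds and $\Ical$ is good \cite[Lemma 1.2.18]{dz}. This proves Theorems \ref{the:main} and \ref{the:rate}. \qed

\section{Proof of Theorem \ref{the:stat} and Corollary \ref{cor}}\label{sec:p2}

We first show that (S) implies an exponential form of stability. A contraction of one ball spreads along geodesics and gives a negative drift everywhere. We then compare with a single server queue, as in \cite{bf04}.

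\begin{lemma}\label{lem:stab}
Under {\rm (S)} there are positive constants $\theta$, $\kappa$ and $R_1$ such that $\esp[e^{\theta|W_0|}]<\infty$ and, for all large $n$,
\[
\prob(|W_n-X_n|>R_1)\le e^{-\kappa n}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a geodesic metric.} The formula $\sup_w|F_w(x)-F_w(y)|$ defines a metric for which every $F_w$ is nonexpansive. Let $\dd(x,y)$ be the infimum of the lengths, in this metric, of the curves from $x$ to $y$. Then $|x-y|\le\dd(x,y)\le K|x-y|$, and every $F_w$ is nonexpansive for $\dd$. The length space $(\R^d,\dd)$ is complete and locally compact, so it is geodesic by the Hopf--Rinow theorem.

Write $\BB(z,r)$ for its closed balls. Every point $x$ is within $(\dd(x,z)-r)^+$ of $\BB(z,r)$. Hence, for all $x,z,z'$,
\begin{equation}\label{eq:geo}
\dd(F_w(x),z')\le(\dd(x,z)-r)^++\sup_{y\in\BB(z,r)}\dd(F_w(y),z').
\end{equation}

\emph{Step 2: contraction of one ball.} The solution started from a point $z$ stays within $K|z-W_0|$ of $W_n$, so its laws are tight. The chain is Feller, so every limit point of their Ces\`aro averages is invariant. By (S), these averages converge to $\pi$.

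The ball $\BB(0,8r)$ can be covered by $Q$ balls $\BB(z_i,r)$, with $Q$ independent of $r$. Fix $r$ such that $Q\,\pi\{x:\dd(x,0)\ge r\}<1$. By the portmanteau theorem there is $n_0\ge1$ such that, for $w=\omega_1\cdots\omega_{n_0}$,
\[
\sum_{i=1}^Q\prob\big(\dd(F_w(z_i),0)\ge r\big)<1 .
\]
So with positive probability $F_w$ maps $\BB(0,8r)$ into $\BB(0,2r)$.

\emph{Step 3: linear decrease.} Call a time $j$ \emph{successful} if $W_j\in\BB(0,r)$ and the word $\omega_{j+1}\cdots\omega_{j+n_0}$ has the property just found. This event has positive probability. When it occurs, $\BB(W_j,7r)$ is mapped into $\BB(W_{j+n_0},4r)$. By \eqref{eq:geo}, a solution at distance $D$ from $W_j$ at time $j$ is at distance at most $\max(D-3r,4r)$ from $W_{j+n_0}$ at time $j+n_0$. The distance between two solutions never increases.

The Markov chain $(W_j,\omega_{j+1})$ has a unique invariant law, so it is ergodic. The successful times therefore have a positive density, and the number of disjoint successful stretches before time $n$ grows linearly. Hence there is a constant $s>0$ such that, almost surely, $F_{\omega_1\cdots\omega_n}$ maps $\BB(0,sn)$ into $\BB(W_n,4r)$ for all large $n$. Put
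\[
M_n=\sup_{y\in\BB(0,sn)}\dd(F_{\omega_1\cdots\omega_n}(y),0).
\]
Then $M_n/n\to0$ in probability. Moreover $M_n\le sn+C\|\omega_1\cdots\omega_n\|$, so $M_n/n$ is uniformly integrable. We can thus fix $m$ with $\esp[M_m]<sm$.

\emph{Step 4: exponential estimates.} Let $Z_i$ be the variable $M_m-sm$ computed from the $i$-th group of $m$ letters. The $Z_i$ are i.i.d., with negative mean and a finite exponential moment. Choose $\theta>0$ with $\lambda:=\esp[e^{\theta Z_1}]<1$. For any solution, let $r_i$ be its distance to $0$ at time $im$. By \eqref{eq:geo},
\begin{equation}\label{eq:lind}
r_i\le\max(r_{i-1},sm)+Z_i .
\end{equation}
For a deterministic initial state this gives $\limsup_i\esp[e^{\theta r_i}]\le\lambda e^{\theta sm}/(1-\lambda)$. Truncate the exponential at a level $A$, integrate the initial state against $\pi$, and let $A\to\infty$. We obtain $\esp[e^{\theta\dd(W_0,0)}]<\infty$.

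Inequality \eqref{eq:lind} also holds for $r_i=\max(\dd(W_{im},0),\dd(X_{im},0))$. If $r_0,\dots,r_i$ all exceed $sm$, then $r_0+Z_1+\dots+Z_i>0$, which has probability at most $\lambda^i\esp[e^{\theta r_0}]$. Otherwise the two solutions lie together in $\BB(0,sm)$ at some time up to $im$, and they stay within $R_1=2sm$ of each other afterwards. Taking $i=\lfloor n/m\rfloor$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:stat}]
Fix $T>0$ and let $n=\lfloor Tr\rfloor$. By Theorem \ref{the:main}, $X_n/r$ satisfies an LDP with speed $r$ and good rate function $I_T(x)=T\,I(x/T)$.

We have $|W_n-X_n|\le K|W_0|$, and $W_0$ is independent of $X_n$. Since $W_n$ has the law of $W_0$, every open set $O$ satisfies
\[
\liminf_{r\to\infty}\frac1r\log\prob(W_0/r\in O)\ge-\inf_OI_T .
\]
As $T$ is arbitrary, the lower bound holds with $V=\inf_TI_T$.

For a closed set $A$, Lemma \ref{lem:stab} and the goodness of $I_T$ give
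\begin{equation}\label{eq:up}
\limsup_{r\to\infty}\frac1r\log\prob(W_0/r\in A)\le-\min\Big(\inf_AI_T,\ \kappa T\Big).
\end{equation}
Since $I_T\ge V$, letting $T\to\infty$ gives the upper bound with $V$.

Compare \eqref{eq:up} with the lower bound on small balls around $x$. This yields $V(x)\ge\min(I_T(x),\kappa T)$, so $V(x)=I_T(x)$ whenever $V(x)<\kappa T$. In particular $\{V\le c\}=\{I_T\le c\}$ for $T>c/\kappa$, so $V$ is a good rate function. It is homogeneous by its definition.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By homogeneity, $V$ has the same infimum on $\{g>1\}$ and on $\{g\ge1\}$. This gives the limit. A good homogeneous rate function vanishes only at $0$, so $\theta_g>0$.

Now let $b\theta_g<\kappa$. The event $g(W_n)>bn$ has probability $e^{-nb\theta_g+o(n)}$. We have $I\ge V$, with equality where $V<\kappa$, and $I(x)=\min_\phi\Ical(x,\phi)$ by the contraction principle. Hence the minimum of $\Ical$ on $\{g(x)\ge b\}$ equals $b\theta_g$.

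The stationary pair $(W_n/n,\psi(W_{\lfloor n\cdot\rfloor})/n)$ is within $C|W_0|/n$ of $Y_n$. Suppose that $g(W_n)>bn$ and that this pair is at distance at least $2\delta$ from $\Mcal$. Let $R_2$ be $R_1$ times the Lipschitz constant of $g$. Then one of the following events occurs:
\begin{itemize}
\item $|W_n-X_n|>R_1$;
\item $g(X_n)\ge bn-R_2$ and $C|W_0|\ge\delta n$;
\item $g(X_n)\ge bn-R_2$ and $\dist(Y_n,\Mcal)\ge\delta$.
\end{itemize}
Each has a decay rate strictly larger than $b\theta_g$. For the first, this is Lemma \ref{lem:stab}. For the second, use independence, Theorem \ref{the:main} and the exponential moment of $W_0$. For the third, use Theorem \ref{the:main} and the goodness of $\Ical$. The conditional probability therefore tends to $0$.
\end{proof}

\section{Conclusion}

For recursions with uniformly Lipschitz iterates that are written with $\max$, $\min$, $+$ and $-$, an LDP for a single mark implies an LDP for the state and its trajectory. It also implies one for the stationary law whenever that law exists and is unique. A large deviation is made of slides along finitely many cones and of jumps caused by single customers.

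Three questions remain open. The local costs are defined by a limit, and it would be useful to approximate them with a guaranteed error. We do not know when the infimum in \eqref{eq:I} is attained by a scenario with zero defect. Finally, our stationary results require light-tailed inter-arrival times, which \cite{lel08} does not need for the decay rate of the maximal dater, and it would be good to remove this condition.

\end{document}
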